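\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Int}{\operatorname{int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Non-convex Limit Shapes of the Abelian Sandpile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the limit shape of the single source Abelian sandpile on $\Z^d$ is not convex, for every $d\geq4$ and every sufficiently negative constant background height. This happens although the shapes tend to a ball as the height tends to $-\infty$.

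The proof has two main ingredients. The first is a spectral constraint valid in all dimensions: if an integer valued function with Laplacian at most $l$ lies above a quadratic form with Hessian $A>-I$, then $A$ has at most $l$ positive eigenvalues. The second is a Liouville theorem, which reduces the boundary layer of a convex limit shape to a periodic problem in a half-space. Explicit barriers then produce a dent in the free boundary.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

\subsection{Background}
In the Abelian sandpile of Bak, Tang, and Wiesenfeld \cite{BTW}, a large pile of grains placed at one site of $\Z^d$ spreads by a local toppling rule. Pegden and Smart \cite{PS} proved that the outcome has a scaling limit, governed by an obstacle problem for a degenerate fully nonlinear operator. The case of a general constant background height $h$ is covered by Bou-Rabee \cite{BR}. For $d=2$ the operator was computed by Levine, Pegden, and Smart \cite{LPS1}, \cite{LPS2} in terms of an Apollonian circle packing. No such description is available for $d\geq3$.

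Little is known about the free boundary of the limit. Aleksanyan and Shahgholian \cite{AS} showed, for $h=0$, that it is locally a Lipschitz graph. The shape is a cube for $h=2d-2$ and tends to a ball as $h\to-\infty$, see Fey and Redig \cite{FR} and Levine and Peres \cite{LP}. Recently Kalinin \cite{Kal} proved that in the plane the boundary contains four straight segments.

Convexity is a basic question here. The shapes just mentioned are convex, and so are the polygons once proposed in \cite[Question 6.2]{HLMPPW} (see \cite{Kal} for the status of that proposal). For their boundary sandpile, whose outline they compare with that of the Abelian one, Aleksanyan and Shahgholian ask the question explicitly \cite[Problem 2]{AS}. Feldman and Smart \cite{FS} studied the lattice Bernoulli problem behind that model, and proved that convex data produce a convex free boundary with facets. We show that the Abelian sandpile behaves differently.

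\subsection{Abelian sandpile on a constant background}

\subsubsection{Constants}
The letter $C$ denotes positive constants which may change from line to line. They depend on $d$ only, unless another dependence is indicated.

\subsubsection{Lattice notation}
We put $n=d-1$ and write points of $\R^d$ as $X=(t,x)\in\R\times\R^n$, with standard basis $e_0,e_1,\dots,e_n$. Open balls are denoted by $\BB_r(z)$, with $\BB_r=\BB_r(0)$ and $\BB_r^+=\BB_r\cap\{t>0\}$. For a symmetric matrix $A$ set $q_A(X)=\frac12X\cdot AX$. The Laplacian on $\R^d$ is $\Delta$, and the lattice Laplacian is
$$
\Delta^1g=\sum_{i=0}^nD_{ii}g,\qquad D_{ii}g(X)=g(X+e_i)+g(X-e_i)-2g(X).
$$
By $[f]_E$ we denote the H\"older seminorm of exponent $1/2$ of $f$ on a set $E$.

\subsubsection{Definition of the process}
Fix an integer $h\leq2d-2$. Start with height $h$ at every site of $\Z^d$ and add $N$ grains at the origin. A negative height is a hole which has to be filled, as in \cite{FR}, \cite{LP}. A site of height at least $2d$ \emph{topples} by giving one grain to each of its neighbours. The \emph{odometer} $u_N(X)$ is the number of topplings at $X$ before the process stops, and $V_N=\{u_N>0\}$ is the \emph{toppled set}. Throughout,
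$$
k=2d-1-h
$$
is the largest number of grains that a site can gain. By the \textbf{least action principle} \cite{FLP}, $u_N$ is the smallest function $g:\Z^d\to\Z_{\geq0}$ with $\Delta^1g+N\delta_0\leq k$.

For $h<0$ the sets $N^{-1/d}V_N$ converge in the Hausdorff metric to a compact set $K$, the \textbf{limit shape} (see subsection \ref{sub-limit}).

\subsection{Main results}

\begin{theorem}\label{Thm-main}{\normalfont(Failure of convexity)}
For every $d\geq4$ there is $h_0(d)<0$ such that the limit shape $K$ is not convex for any $h\leq h_0(d)$. In particular, for each such $h$ there is $c>0$ such that, for all large $N$, the midpoint of some two toppled sites is at distance at least $cN^{1/d}$ from $V_N$.
\end{theorem}

\begin{remark}{\normalfont(Empty background)}
The theorem can be stated without holes. Let $G$ be a finite $r$-regular graph. Run the ordinary sandpile on the initially empty product graph $\Z^d\times G$, with $N$ grains on each vertex of $\{0\}\times G$. Toppling whole fibres at once gives exactly the process above with $h=-r$. Thus the limit shape on the empty slab $\Z^4\times\{0,1\}^r$ is not convex when $r$ is large.
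\end{remark}

In place of a description of the sandpile operator we use the following constraint, which holds in every dimension.

\begin{theorem}\label{Thm-index}{\normalfont(The index bound)}
Let $l\geq0$ be an integer and let $g:\Z^d\to\Z$ satisfy $\Delta^1g\leq l$ and $g\geq q_A$, where $A>-I$. Then $A$ has at most $l$ positive eigenvalues.
\end{theorem}

Section \ref{sec-equation} recalls the sandpile equation, and Section \ref{sec-integer} proves Theorem \ref{Thm-index}. In Section \ref{sec-layer} we assume that $K$ is convex for infinitely many $h$, and extract periodic half-space solutions with concave normal derivative (Propositions \ref{Prop-blowup} and \ref{Prop-periodic}). In Section \ref{sec-shape} we show that for suitable boundary data no such solution exists. The argument gives no explicit value of $h_0(d)$, and it does not settle the case $d=3$ or the case $h=0$ on $\Z^d$.

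\section{The sandpile equation}\label{sec-equation}

\subsection{Integer superharmonic matrices}
Following \cite{PS} and \cite{LPS1}, for $l\in\Z$ let $\Gamma_l$ be the set of symmetric $d\times d$ matrices $A$ such that for every $\eta>0$ there is $g:\Z^d\to\Z$ with
$$
\Delta^1g\leq l\qquad\text{and}\qquad g(X)\geq q_A(X)-\eta|X|^2 .
$$
Put $\Gamma=\Gamma_0$. Each $\Gamma_l$ is closed and invariant under reflections and permutations of coordinates, and $A'\leq A\in\Gamma_l$ implies $A'\in\Gamma_l$. Hence $A\in\Int\Gamma_l$ if and only if $A+\eta I\in\Gamma_l$ for some $\eta>0$. If $Z$ is a symmetric integer matrix, then $q_Z(X)+\frac12\sum_iZ_{ii}X_i$ is integer valued and has Laplacian $\tr Z$. Therefore
\begin{equation}\label{shift}
0\in\Gamma,\qquad \Gamma_l+Z=\Gamma_{l+\tr Z}.
\end{equation}

Let $\mathcal W$ be the class of functions which are locally in $W^{2,p}$ for all $p<\infty$. It contains all functions with bounded Laplacian, and its members are twice differentiable almost everywhere.

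\begin{definition}
A function $v\in\mathcal W$ is a \textbf{supersolution} if $D^2v\in\Gamma$ a.e., and a \textbf{solution} if $D^2v\in\partial\Gamma$ a.e.
\end{definition}

We will use \textbf{Bony's principle} \cite{Bony}: if $f\in\mathcal W$ has a local maximum at a point, then for every $\eta>0$ one has $D^2f\leq\eta I$ on a subset of positive measure of any neighbourhood of that point.

\begin{lem}\label{Lem-comp}{\normalfont(Comparison)}
Let $v$ be a solution and $\bar v$ a supersolution in a bounded open set $\Omega$.
\begin{itemize}
\item[{\normalfont(a)}] If both are continuous on $\overline\Omega$, then $v-\bar v$ attains its maximum on $\partial\Omega$.
\item[{\normalfont(b)}] If a quadratic polynomial with Hessian $A$ touches $\bar v$ locally from below, then $A\in\Gamma$. If it touches $v$ locally from above, then $A\notin\Int\Gamma$.
\item[{\normalfont(c)}] A locally uniform limit of solutions which belongs to $\mathcal W$ is a solution.
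\end{itemize}
\end{lem}

\begin{proof}
If (a) fails, then $v-\bar v+\eta|X|^2$ has an interior maximum for small $\eta>0$. So $D^2v+\eta I\leq D^2\bar v\in\Gamma$ on a set of positive measure, contradicting $D^2v\in\partial\Gamma$. Part (b) is immediate from Bony's principle. Strict local extrema persist under uniform convergence. Hence (b) gives $A-\eta I\in\Gamma$ and $A+\eta I\notin\Int\Gamma$ whenever the limit is twice differentiable at a point with Hessian $A$, and (c) follows.
\end{proof}

\subsection{The scaling limit}\label{sub-limit}
Let $h\leq-1$ and $s_N=\Delta^1u_N+N\delta_0$. Then $0\leq s_N\leq k$. A toppled site ends with non-negative height, so
\begin{equation}\label{gain}
s_N\geq k-2d+1\geq1\quad\text{on }V_N .
\end{equation}
The diameter of $V_N$ is of order $N^{1/d}$ by \cite[Theorem 4.1]{LP}. As in \cite[Lemma 3.1]{PS}, along subsequences $s_N(N^{1/d}\cdot)$ converges weakly-$*$ to some $s\in L^\infty(\R^d)$, and $N^{-2/d}u_N(N^{1/d}\cdot)$ converges locally uniformly off the origin to
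$$
u=\Phi-\Phi*s,
$$
where $\Phi$ is the fundamental solution of $-\Delta$. We put $K=\supp u$. The limit does not depend on the subsequence \cite{BR}, but our proof applies to any subsequential limit and does not use this fact.

\begin{prop}\label{Prop-limit}
Along the same subsequence $N^{-1/d}V_N\to K$ in the Hausdorff metric, and the following hold:
\begin{itemize}
\item[{\normalfont(i)}] $\BB_r\subset K\subset\overline{\BB}_{r'}$, where $|\BB_r|=1/k$ and $|\BB_{r'}|=1/(k-d+1)$,
\item[{\normalfont(ii)}] $s=0$ a.e.\ outside $K$, and $|s-k|\leq2d$ a.e.\ in $K$,
\item[{\normalfont(iii)}] $D^2u\in\partial\Gamma_k$ a.e.\ in $K$.
\end{itemize}
\end{prop}

\begin{proof}
Let $X\in V_N$ and $\rho<|X|$. By \eqref{gain}, the function $u_N(Y)-|Y-X|^2/(2d)$ is subharmonic on $V_N\cap\BB_\rho(X)$. It is positive at $X$, so it is positive at some site adjacent to this set and outside it. That site has toppled, hence it lies outside $\BB_\rho(X)$. Consequently every limit point $z\neq0$ of scaled toppled sites satisfies
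\begin{equation}\label{nondeg}
\sup_{\BB_\rho(z)}u\geq\rho^2/(2d),\qquad 0<\rho<|z| .
\end{equation}
Conversely, points where $u>0$ are limits of scaled toppled sites. This proves the convergence, and then (i) is the limiting form of \cite[Theorem 4.1]{LP}. At almost every point of $\{u=0\}$ the second order Taylor polynomial of $u$ vanishes. So \eqref{nondeg} gives $u>0$ a.e.\ in $K$, and (ii) follows from \eqref{gain}.

Part (iii) is the argument of \cite{PS}. Let $u$ be twice differentiable at $z\neq0$ with Hessian $A$, and let $u(z)>0$. Lemma 4.1 of \cite{PS} states that such a Hessian of a scaling limit of integer valued functions with $\Delta^1\leq k$ belongs to $\Gamma_k$. If $A\in\Int\Gamma_k$, there are $\eta>0$ and an integer valued $g\geq q_A+\eta|X|^2$ with $\Delta^1g\leq k$. Translate $g$ to the site nearest to $N^{1/d}z$. Add an integer affine function whose slope is nearest to $N^{1/d}\nabla u(z)$, so that the value at that site is $u_N-1$. For small $\rho$ and large $N$, the result is non-negative in the ball of radius $\rho N^{1/d}$ about that site, and exceeds $u_N$ in the outer half of this ball. Taking its minimum with $u_N$ in the ball contradicts the least action principle.
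\end{proof}

\section{Two consequences of integrality}\label{sec-integer}

\subsection{The index bound}
An integer valued superharmonic function which is touched from below by a flat paraboloid must be affine on the neighbours of the contact point. This observation is used in the plane in \cite[Lemma 2]{Kal}. We combine a version of it with an inf-convolution adapted to the lattice and a dimension count.

\begin{proof}[Proof of Theorem \ref{Thm-index}]
Set
$$
\theta(r)=\max_{j\in\Z}\big(jr-\tfrac12j^2\big)=\tfrac12r^2-\tfrac12\operatorname{dist}(r,\Z)^2 .
$$
Then $\theta(r)=jr-j^2/2$ if $|r-j|\leq1/2$, and $\theta(r)-\theta(r-1)=r-1/2$. For $Y\in\R^d$ define
$$
G(Y)=\min_{X\in\Z^d}\Big(g(X)+\sum_i\theta(Y_i-X_i)\Big).
$$
Since $A>-I$, only finitely many $X$ compete when $Y$ stays in a bounded set. Minimizing the quadratic lower bound over real $X$ gives
\begin{equation}\label{G-below}
G\geq q_{\hat A}-d/8,\qquad \hat A=A(I+A)^{-1}.
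\end{equation}

\smallskip
\noindent\textbf{Step 1.} \emph{If a smooth function touches $G$ from below at $Y$, then at least $d-l$ coordinates of its gradient at $Y$ are integers.}

Let $X$ be a minimizer for $Y$ and put $r=Y-X$. Comparing $X$ with $X\pm e_i$ gives
\begin{equation}\label{steps}
g(X+e_i)-g(X)\geq r_i-\tfrac12,\qquad g(X-e_i)-g(X)\geq-r_i-\tfrac12 .
\end{equation}
If no coordinate of $Y$ is a half-integer, these inequalities are strict. Then $D_{ii}g(X)>-1$, that is, $D_{ii}g(X)\geq0$ for all $i$. Such $Y$ are dense, so every $Y$ has a minimizer $X$ with this property.

Since $\Delta^1g(X)\leq l$, at least $d-l$ indices have $D_{ii}g(X)=0$. Fix one of them and put $j=g(X+e_i)-g(X)$. By \eqref{steps} we have $|r_i-j|\leq1/2$. Given $|\alpha|\leq1$, choose $a\in\{-1,0,1\}$ with $|r_i+\alpha-a-j|\leq1/2$. Using $X+ae_i$ as a competitor we get
$$
G(Y+\alpha e_i)\leq G(Y)+j\alpha .
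$$
Hence the $i$-th derivative of the touching function equals $j$.

\smallskip
\noindent\textbf{Step 2.} \emph{The dimension count.}

Let $E$ be the span of the eigenvectors of $A$ with non-positive eigenvalues, and let $\pi$ be the orthogonal projection onto $E$. By \eqref{G-below}, if $L$ is large then $G(Y)+L|\pi Y|^2-p\cdot Y$ attains its minimum for every $p\in\R^d$. At a minimum point, $p-2L\pi Y$ has at least $d-l$ integer coordinates by Step 1. Thus $\R^d$ is covered by countably many affine subspaces of dimension at most $l+\dim E$. It follows that $\dim E\geq d-l$.
\end{proof}

\subsection{Eliminating a variable}
Write $X=(t,x_1,y)$ with $y\in\Z^{d-2}$.

\begin{lem}\label{Lem-elim}
Let $g:\Z^d\to\Z$ satisfy $\Delta^1g\leq0$, and let $E(t,x_1)$ be one of the polynomials $0$, $tx_1$, $(t+x_1)^2/4$. If
$$
\tilde g(t,y)=\inf_{x_1\in\Z}\big(g(t,x_1,y)+\lfloor E(t,x_1)\rfloor\big)
$$
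is finite everywhere, then it is superharmonic on $\Z^{d-1}$.
\end{lem}

\begin{proof}
Put $f=g+\lfloor E\rfloor$. The infimum is attained, and the Laplacian of $\tilde g$ at $(t,y)$ is at most the value of $\Delta^1f-D_{11}f$ at any minimizer. There $D_{11}f\geq0$, which settles the two cases in which $E$ is harmonic.

In the third case $\Delta^1\lfloor E\rfloor$ equals $0$ where $t+x_1$ is even and $2$ where it is odd. If some minimizer has $t+x_1$ even, we conclude as before. Otherwise the two neighbours of a minimizer are not minimizers, so that $D_{11}f\geq2\geq\Delta^1f$ there.
\end{proof}

\section{The boundary layer for deep holes}\label{sec-layer}

\subsection{Heuristics}
Scale $K$ to have radius about $k$. Near a boundary point with inner normal $\nu$ the Hessian of $u$ is roughly $k\nu\otimes\nu$. By \eqref{shift}, the equation sees this matrix only modulo integer matrices. As $\nu$ moves near $e_0$, the tangential part of the residue approximates any prescribed matrix, which becomes the Dirichlet datum of a half-space problem. The normal derivative of the solution records the height of the free boundary, magnified $k$ times.

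For small data this height is almost constant over a cube. We will choose the data so that the next term, along a diagonal of a three-dimensional section of the cube, is proportional to the circumradius of the hexagonal slices orthogonal to that diagonal. This circumradius is strictly convex near the centre: a cube spinning about its diagonal has a waist. This produces the dent, and it is why we need three tangential dimensions.

\subsection{Blow-up at the free boundary}
For the rest of this section \emph{we assume that $K$ is convex for infinitely many $k$}. We let $k\to\infty$ through these values, passing to subsequences when needed.

Replace $u$ by $\lambda^2u(\cdot/\lambda)$, with $\lambda$ chosen so that Proposition \ref{Prop-limit}(i) gives
\begin{equation}\label{balls}
\BB_k\subset K\subset\overline\BB_{k+C}.
\end{equation}
Parts (ii) and (iii) of that proposition are unaffected, and $u+\Phi*s$ is a multiple of $\Phi$. An outer unit normal $\mathbf n$ at $z\in\partial K$ satisfies $\mathbf n\cdot z\geq k$, and hence
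\begin{equation}\label{normal}
\big|\mathbf n-z/|z|\big|\leq Ck^{-1/2}.
\end{equation}

Fix a symmetric $n\times n$ matrix $B$ with $\|B\|\leq1$. Take $\alpha\in\R^n$ whose products $\alpha_i\alpha_j$, $i\leq j$, are linearly independent over $\mathbb Q$. By Kronecker's theorem the positive multiples of $\alpha\otimes\alpha$ are dense in the symmetric matrices modulo the integer ones. So we can choose $y_k\in\R^n$ with $|y_k|\leq\log k$ and
\begin{equation}\label{kron}
y_k\otimes y_k+B\to0\quad\text{modulo integer matrices.}
\end{equation}
Let $\nu=\big((1-|y_k|^2/k)^{1/2},\,k^{-1/2}y_k\big)$, and let $z=-R\nu$, $R>0$, lie on $\partial K$. Complete $\nu$ to an orthonormal basis $\nu,f_1,\dots,f_n$ converging to the standard one. In this subsection, when dealing with $u$, the pair $(t,x)$ denotes the point $z+t\nu+\sum_jx_jf_j$. By \eqref{normal}, in $\BB_{\sqrt k}(z)$ we have
$$
K=\{t\geq\gamma(x)\},\qquad \gamma\text{ convex},\quad\gamma(0)=0,\quad|\nabla\gamma|\leq Ck^{-1/2}.
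$$
The vector field $Y_j=(R-t)f_j+x_j\nu$ generates a rotation about the source. Put
$$
\omega_j=k^{-1}Y_j\cdot\nabla u=k^{-1}\big((R-t)\partial_ju+x_j\partial_tu\big).
$$

\begin{lem}\label{Lem-rot}{\normalfont(Rotational derivatives)}
For large $k$, each $j$, and $1\leq r\leq\sqrt k$, there is a number $a_r$ with $|a_r|\leq Ck^{1/4}$ and $[\omega_j-a_rt]_{K\cap\BB_r(z)}\leq Cr^{1/2}$.
\end{lem}

\begin{proof}
Let $p=4d$. Since $Y_j\cdot\nabla\Phi=0$, the function $\omega=\omega_j$ belongs to $W^{1,p}(\R^d)$, and it vanishes outside $K$. As $Y_j\cdot\nabla$ commutes with $\Delta$ and $\dv Y_j=0$, in the interior of $K$ we have
$$
\Delta\omega=\dv F,\qquad F=k^{-1}(s-k)Y_j,\qquad|F|\leq C.
$$
Let $\Lambda$ be the positively homogeneous map which preserves rays from the source and sends $K$ onto $\overline\BB_k$. By \eqref{balls} and \eqref{normal}, $|D\Lambda-I|\leq Ck^{-1/2}$. So $\tilde\omega=\omega\circ\Lambda^{-1}\in W^{1,p}_0(\BB_k)$ solves
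$$
\Delta\tilde\omega=\dv(\tilde F+\mathcal E\nabla\tilde\omega),\qquad|\tilde F|\leq C,\quad|\mathcal E|\leq Ck^{-1/2}.
$$

Let $\mathcal T$ send a field $F$ on a ball to the gradient of the solution of $\Delta f=\dv F$ with zero boundary values. This operator is bounded on $L^p$, and from $L^\infty$ to BMO up to the boundary, with norms independent of the radius (the Calder\'on--Zygmund and Campanato estimates, see \cite{Cam}, \cite{Acq}). Absorbing the term with $\mathcal E$ we obtain
$$
\|\nabla\tilde\omega\|_{L^p}\leq Ck^{1/4},\qquad\|\nabla\tilde\omega-\mathcal T\tilde F\|_{L^p}+\|\nabla\omega-(\nabla\tilde\omega)\circ\Lambda\|_{L^p}\leq Ck^{-1/4}.
$$
Apply the John--Nirenberg inequality to $\mathcal T\tilde F$. For $r\geq1$ it gives a vector $\mathbf a$ such that the average of $|\nabla\omega-\mathbf a|^p$ over $K\cap\BB_r(z)$ is at most $C$. In particular $|\mathbf a|\leq Ck^{1/4}$. The set $K\cap\BB_r(z)$ is convex and contains a ball of radius $r/4$, so Morrey's inequality yields $[\omega-\mathbf a\cdot(t,x)]_{K\cap\BB_r(z)}\leq Cr^{1/2}$. Finally, $\omega=0$ on the graph of $\gamma$, and $|\mathbf a||\nabla\gamma|\leq C$. Hence the $x$-component of $\mathbf a$ is bounded by $C$, and we may drop it.
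\end{proof}

\begin{prop}\label{Prop-blowup}{\normalfont(The half-space limit)}
There is a function $w\in C^1(\{t\geq0\})$ with the following properties:
\begin{itemize}
\item[{\normalfont(i)}] $w(t,x)-q_B(x)$ is a solution in $\{t>0\}$, $|\Delta w|\leq C$, and $w(0,\cdot)=0$,
\item[{\normalfont(ii)}] $\partial_tw(0,\cdot)$ is concave,
\item[{\normalfont(iii)}] for every $j$ and $r\geq1$ there is $b_r\in\R$ with $[\partial_jw+tx_j-b_rt]_{\BB_r^+}\leq Cr^{1/2}$.
\end{itemize}
\end{prop}

\begin{proof}
All bounds and limits in this proof are locally uniform in $(t,x)\in\R^d$. Let $c_j$ be the number $a_1$ given by Lemma \ref{Lem-rot} for $\omega_j$, and put $c=(c_1,\dots,c_n)$. Note that $|a_r-c_j|\leq Cr^{1/2}$ and $|c||\nabla\gamma|\to0$. Hence $\omega_j-c_j(t-\gamma)_+$ converges to a continuous function $\varpi_j$ which vanishes for $t\leq0$, and for every $r\geq1$
\begin{equation}\label{varpi}
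\min_{b\in\R}\,[\varpi_j-bt]_{\BB_r^+}\leq Cr^{1/2}.
\end{equation}

The functions $u/k$ are non-negative, vanish at $z$, and have bounded Laplacians converging a.e.\ to $\chi_{\{t>0\}}$. By Harnack's inequality and interior estimates they converge in $C^1$. The limit vanishes for $t<0$, so it is $t_+^2/2$. Define
$$
W_k=u-\frac k2\Big(t+\frac{c\cdot x}k\Big)_+^2,\qquad\phi_k(x)=k\gamma(x)+c\cdot x .
$$
Since $R=k+O(1)$, we have
\begin{equation}\label{tang}
\partial_jW_k=\frac{k\omega_j-x_j\partial_tu}{R-t}-c_j\Big(t+\frac{c\cdot x}k\Big)_+\longrightarrow\varpi_j-x_jt_+ .
\end{equation}
Moreover
\begin{equation}\label{layer}
\Delta W_k=g_k+\partial_tG_k,\qquad G_k=k(t-\gamma)_+-k\Big(t+\frac{c\cdot x}k\Big)_+,
\end{equation}
where $|g_k|\leq2d+1$. Here $|G_k|\leq|\phi_k|$, and outside a slab $|t|\leq o(1)$ we have $G_k=-\phi_k\chi_{\{t>0\}}$.

We claim that the convex functions $\phi_k$ are bounded. Let $\psi(x)$ be an even smooth probability density supported in the unit ball, and let $\vartheta(t)$ be a cut-off function equal to $1$ near $0$. Test \eqref{layer} against $\vartheta(t)\partial_j\psi(x-x_0)$. By \eqref{tang} the left side is bounded, and so $\nabla(\phi_k*\psi)$ is bounded. Fix $r\geq2$. By Jensen's inequality there is $C_r$ such that the concave function $C_r+(\phi_k*\psi)(0)-\phi_k$ is non-negative for $|x|\leq r$. Its $\psi$-average is $C_r$, so it is at most $C_r$ somewhere in the unit ball. By concavity it is at most $4C_r$ for $|x|\leq r$. As $\phi_k(0)=0$, the claim follows, and $\phi_k$ converges to a convex function $\phi$.

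The average $\int W_k(t,x)\psi(x)\,dx$ vanishes for $t\leq-1$. By \eqref{tang} and \eqref{layer}, its second derivative is a bounded function plus the derivative of a bounded function. So this average is bounded, and by \eqref{tang} so is $W_k$. Interior $W^{1,p}$ estimates for \eqref{layer} now give $W_k\to W$, where $W=0$ for $t\leq0$ and
$$
\Delta W=g-\phi(x)\delta_0(t),\qquad|g|\leq2d+1 .
$$
By boundary regularity for the Dirichlet problem, $W$ is $C^1$ in the closed half-space. The jump relation gives $\partial_tW(0+,x)=-\phi(x)$.

It remains to identify the equation. On a compact subset of $\{t>0\}$ and for large $k$,
$$
D^2W_k=D^2u-k\nu'\otimes\nu',\qquad\nu'=\nu+k^{-1}\textstyle\sum_jc_jf_j .
$$
In the standard basis, $k\nu'\otimes\nu'$ has trace $k+o(1)$, and its lower right $n\times n$ block is $y_k\otimes y_k+o(1)$. By \eqref{kron} there are symmetric integer matrices $Z_k$ of trace $k$ such that $Z_k-k\nu'\otimes\nu'$ converges to a traceless matrix $\hat B$ with lower right block $B$. We have $D^2u-Z_k\in\partial\Gamma$ a.e.\ in $K$ by \eqref{shift}, and our bases converge to the standard one. So $W-q_{\hat B}$ is a solution by Lemma \ref{Lem-comp}(c).

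Set $w=W-q_{\hat B}(t,x)+q_B(x)$. It differs from $W$ by $\frac12t^2\tr B$ and by $t$ times a linear function of $x$. Thus (i) and (ii) hold, and (iii) follows from \eqref{varpi} and \eqref{tang}.
\end{proof}

\subsection{A Liouville theorem}
The sandpile equation is degenerate. However, $w$ is close at infinity to the harmonic cubic
$$
P(t,x)=\tfrac n6t^3-\tfrac12t|x|^2,
$$
and small translations of $w$ supply enough ellipticity in the variable $t$. Step 2 below adapts Krylov's boundary gradient estimate \cite{Kry} to this situation.

\begin{prop}\label{Prop-periodic}{\normalfont(Periodicity)}
The function $w$ of Proposition \ref{Prop-blowup} has polynomial growth. After a translation in $x$, the function $w+t|x|^2/2$ is $\Z^n$-periodic in $x$.
\end{prop}

\begin{proof}
Constants in this proof may depend on $w$. Put $v=w-q_B$ and $f=w-P$. In (iii) we have $|b_{2r}-b_r|\leq C$, so $|\nabla_xf|\leq Cr\log r$ on $\BB_r^+$ for $r\geq2$. With $\psi$ as above, the average of $f(t,\cdot)$ against $r^{-n}\psi(x/r)$ vanishes at $t=0$, and has second derivative $O(\log r)$ for $t\leq r$. Hence $f=\alpha_rt+O(r^2\log r)$ on $\BB_r^+$ for some $\alpha_r$. Comparing dyadic scales gives $\alpha_r=O(r\log r)$. Gradient estimates then give $|\nabla f|\leq Cr\log r$ on $\BB_r^+$, so that
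\begin{equation}\label{cubic}
\nabla v=\nabla P+o(|X|^2)\qquad\text{as }|X|\to\infty .
\end{equation}

Fix $j$ and define
$$
\zeta(t,x)=w(t,x+e_j)-w(t,x)+t\big(x_j+\tfrac12\big).
$$
Up to an affine function, $v+\zeta$ equals $v(t,x+e_j)+tx_j$. So it is a solution by \eqref{shift}. We will show that $\zeta=\kappa_jt$ for a constant $\kappa_j$. Replacing $w$ by $w(t,x+\kappa)$ then proves the proposition.

\smallskip
\noindent\textbf{Step 1.} \emph{Blow-down.}

The function $\zeta$ is an average of translates of $\partial_jw+tx_j$, so it obeys the estimate in (iii), with numbers that we again call $b_r$. Along a sequence $L\to\infty$, the functions $L^{-1}\zeta(LX)-b_Lt$ converge uniformly on $\BB_1^+$ to a function $\zeta_\infty$ which vanishes on $\{t=0\}$ and satisfies
\begin{equation}\label{holder}
\min_{b\in\R}\,[\zeta_\infty-bt]_{\BB_r^+}\leq Cr^{1/2},\qquad0<r\leq1 .
\end{equation}
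For any $a=(a_0,a')\in\R^d$, by \eqref{cubic},
$$
L^{-1}\big((v+\zeta)(LX)-v(LX+a/L)\big)-b_Lt\longrightarrow\zeta_\infty-a\cdot\nabla P
$$
locally uniformly in $\BB_1^+$. By Lemma \ref{Lem-comp}(a), the limit has no strict local extremum, even after adding an affine function. Now
$$
D^2(a\cdot\nabla P)=\begin{pmatrix}na_0&-(a')^T\\-a'&-a_0I\end{pmatrix}.
$$
Suppose that a smooth function $\varphi$ satisfies
\begin{equation}\label{test}
\partial_{tt}\varphi+n\lambda_{\min}(D_x^2\varphi)>0
\end{equation}
at a point. Then $D^2\varphi>D^2(a\cdot\nabla P)$ at that point for a suitable $a$. Therefore $\varphi$ cannot touch $\zeta_\infty$ or $-\zeta_\infty$ from below there.

\smallskip
\noindent\textbf{Step 2.} \emph{The ratio $\zeta_\infty/t$ has a limit at the origin.}

Let $\mathcal C_r=\{0<t\leq r,\ |x|\leq r\}$. For $|x_0|\leq1/4$ use the barrier $-C(2nt-2nt^2+|x-x_0|^2)$, which satisfies \eqref{test}, in $\{0<t<1/2,\ |x-x_0|<1/4\}$. It shows that $\zeta_\infty/t$ is bounded in $\mathcal C_{1/4}$. Let $\mathcal O(r)$ be its oscillation over $\mathcal C_r$, and suppose that $\mathcal O(r)$ decreases to $\mathcal O_0>0$ as $r\to0$.

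Fix $r\leq1/4$ and consider $\hat\zeta(X)=\pm r^{-1}\zeta_\infty(rX)-bt$. We can choose the sign and $b$ so that $\inf_{\mathcal C_1}\hat\zeta/t=0$ and $\hat\zeta(1,0)\geq\mathcal O_0/2$. By \eqref{holder} there is $\theta\in(0,1/2)$, independent of $r$, with $\hat\zeta(1,x)\geq\mathcal O_0/4$ for $|x|\leq2\theta$. For $|x_0|\leq\theta$ put
$$
\varphi=\tfrac14\mathcal O_0\,e^{-\alpha}\big(e^{\alpha(\theta^2t-|x-x_0|^2)}-1\big),\qquad\alpha=4n\theta^{-4}.
$$
It satisfies \eqref{test}, and $\varphi\leq\hat\zeta$ on the boundary of $\{|x-x_0|^2<\theta^2t,\ t<1\}$. Hence $\varphi\leq\hat\zeta$ inside. In particular $\hat\zeta(t,x_0)\geq c_0t$ for $t\leq1$, with $c_0>0$ independent of $r$. Thus $\mathcal O(\theta r)\leq\mathcal O(r)-c_0$, which is impossible for small $r$.

\smallskip
\noindent\textbf{Step 3.} \emph{Return to the unit scale.}

Let $\eta>0$. By Steps 1 and 2 there are arbitrarily large $L$, and numbers $\beta_L$, with $|\zeta-\beta_Lt|\leq\eta L$ on $\mathcal C_L$. By \eqref{cubic}, the $t$-derivatives of both $v$ and $v+\zeta$ are at most $C+nt^2-|x|^2/4$. With $\mu=4\eta/L$ this gives
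$$
(v+\zeta)(t+\mu,x)-v(t,x)\leq\zeta(t,x)+\mu\big(C+2nt^2-|x|^2/4\big).
$$
On $\partial\mathcal C_L$ the right side is at most $(\beta_L+(8n+1)\eta)t+C\mu$. By Lemma \ref{Lem-comp}(a), the left side obeys this bound throughout $\mathcal C_L$. Exchanging $v$ and $v+\zeta$ gives the opposite bound. So at each fixed point
$$
|\zeta(t,x)-\beta_Lt|\leq(8n+1)\eta t+o(1)\qquad\text{as }L\to\infty .
$$
Since $\eta$ is arbitrary, $\zeta/t$ is constant.
\end{proof}

\section{Shape analysis}\label{sec-shape}

Call $w$ a \textbf{cell solution} for $B$ if it satisfies Proposition \ref{Prop-blowup}(i), has polynomial growth, and
$$
Q=w+t|x|^2/2
$$
is $\Z^n$-periodic in $x$. We write $v=w-q_B$ and $\tau=\partial_tw(0,\cdot)$. Translations in $x$ preserve (i) and (ii) of Proposition \ref{Prop-blowup}. Thus, if Theorem \ref{Thm-main} fails, then for every $B$ with $\|B\|\leq1$ there is a cell solution with concave $\tau$.

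We are free to add a multiple of $t$ to $w$. After doing so we have
\begin{equation}\label{Q-bounds}
|\nabla_xQ|\leq C_1,\qquad|\partial_tQ|\leq C_1(1+t^2),\qquad[\nabla Q]_{\{0\leq t\leq T\}}\leq C(T),
\end{equation}
where $C_1=C_1(d)$. Indeed, $f=w-P$ is periodic, vanishes at $t=0$, and has bounded Laplacian. Its mean $\bar f(t)$ over the torus satisfies $|\bar f''|\leq C$, and we arrange that $\bar f'(0)=0$. By Poincar\'e's inequality, $J(t)=\int(f-\bar f)^2dx$ satisfies $J''\geq J-C$. Since $J(0)=0$ and $J$ grows polynomially, $J\leq C$. Local elliptic estimates for $f-\bar f$ now give \eqref{Q-bounds}.

\subsection{Flat cells}
The next lemma shows that for small $B$ a cell solution is almost independent of $x$ over the unit cube. What matters is that the error is $o(\sqrt\e)$. The first step is an approximate form of the moving plane method, which was applied to sandpiles in \cite{AS}.

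\begin{lem}\label{Lem-flat}{\normalfont(Flatness)}
Let $w$ be a cell solution with $\|B\|\leq\e\leq1/8$. Then
$$
w(t,x)\geq\max_{\R^n}w(t,\cdot)-C\e^{3/5}\qquad\text{whenever }t+|x|_\infty\leq1/2 .
$$
\end{lem}

\begin{proof}
Put $\mu=8\e$. By \eqref{Q-bounds}, if $|x'|\leq|x|+1$ then
\begin{equation}\label{lift}
v(t+\mu,x)-v(t,x')\leq w(t,x)-w(t,x')+C\e(1+t^2)-\e|x|^2 .
\end{equation}
Fix $T_0\geq C_1+1$ with $(T_0-1/2)^2/4\geq C_1+T_0/2$. Write $x=(x_1,y)$ and $U(t,y)=\max_{x_1\in\R}w(t,x_1,y)$.

\smallskip
\noindent\textbf{Step 1.} \emph{For $t\leq T_0$ and all $y$ we have $U(t,y)\leq w(t,0,y)+C\e^{3/5}$.}

Let $0<\lambda\leq1/4$, $T=T_0/\lambda$, and $x^\lambda=(2\lambda-x_1,y)$. For $x_1\geq\lambda$,
$$
w(t,x)-w(t,x^\lambda)\leq2(C_1-\lambda t)(x_1-\lambda).
$$
The left side also vanishes at $t=0$, so it is non-positive on the boundary of $\{0<t<T,\ x_1>\lambda\}$. By \eqref{lift}, the difference of solutions $v(t+\mu,x)-v(t,x^\lambda)$ is at most $C\e(1+Tt)$ on this boundary, and tends to $-\infty$ at infinity. By Lemma \ref{Lem-comp}(a) the same bound holds inside. Take $x_1=2\lambda$, $t\leq T_0$, and $|y|_\infty\leq1$, and argue symmetrically for negative $x_1$. We obtain
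$$
w(t,x_1,y)-w(t,0,y)\leq C\e/|x_1|,\qquad0<|x_1|\leq1/2 .
$$
The left side is periodic in $y$, so this holds for all $y$.

Since $Q$ is periodic, the maximum defining $U$ is attained at some $|x_1|\leq1/2$. There $\partial_1w=0$, so by \eqref{Q-bounds} the same difference is also at most $C|x_1|^{3/2}$. The smaller of the two bounds is at most $C\e^{3/5}$.

\smallskip
\noindent\textbf{Step 2.} \emph{A barrier joining two adjacent cells.}

With $r=x_1-1/2$ define the $C^{1,1}$ function
$$
\Psi(t,x_1)=\begin{cases}0,&r\leq-t,\\-(t+r)^2/4,&|r|\leq t,\\-tr,&r\geq t.\end{cases}
$$
It satisfies $\Psi\leq\min\{0,-tr\}$. For $0\leq t\leq T_0$, $0\leq x_1\leq1$, and $(\tilde x_1,y)\in\R^n$, consider
$$
\Theta(t,x_1,\tilde x_1,y)=v(t+\mu,\tilde x_1,y)+\Psi(t,x_1)-v(t,x_1,y).
$$
By \eqref{lift}, $\Theta\to-\infty$ at infinity, and
$$
\Theta\leq U(t,y)+\Psi(t,x_1)-w(t,x_1,y)+C\e .
$$
This gives $\Theta\leq C\e^{3/5}$ on the boundary. At $t=0$ it is clear. At $t=T_0$ we use $U-w\leq C_1+T_0/2$ and the choice of $T_0$. At $x_1=0$ we use Step 1. At $x_1=1$ we use Step 1 together with $w(t,1,y)=w(t,0,y)-t/2$ and $\Psi\leq-t/2$.

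Suppose that the maximum of $\Theta$ is not attained on the boundary. Add a small strictly convex quadratic and apply Bony's principle in $\R^{d+1}$. We get $\eta>0$, two Hessians $A,\tilde A\in\partial\Gamma$ of $v$, and one of the polynomials $E$ of Lemma \ref{Lem-elim}, such that identically
$$
q_A(t,x_1,y)+E(t,x_1)\geq q_{\tilde A}(t,\tilde x_1,y)+2\eta\,(t^2+x_1^2+\tilde x_1^2+|y|^2).
$$
Take an integer valued superharmonic $g\geq q_A-\eta|X|^2$, and form $\tilde g$ as in Lemma \ref{Lem-elim}. Then $\tilde g(t,y)+1$, regarded as a function of $(t,\tilde x_1,y)\in\Z^d$, is integer valued, superharmonic, and lies above $q_{\tilde A+2\eta I}$. This contradicts $\tilde A\in\partial\Gamma$.

So $\Theta\leq C\e^{3/5}$ everywhere. Taking $\tilde x_1$ to be a maximizer, and using periodicity in $y$ as before, we get
$$
w(t,x_1,y)\geq U(t,y)-C\e^{3/5}\qquad\text{for }0\leq x_1\leq1/2-t\text{ and all }y .
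$$
The same argument applies to $-x_1$ and to the other coordinates. Changing the coordinates one at a time completes the proof.
\end{proof}

\subsection{The dent}
From now on $n\geq3$. Set $\delta=10^{-3}$ and
$$
S(x)=x_1+x_2+x_3,\qquad m(x)=1+4(x_1x_2+x_2x_3+x_3x_1).
$$
Define $B$ by
\begin{equation}\label{def-B}
q_B=\e\,(m-1+MS^2),
\end{equation}
where $M$ is an absolute constant fixed in the next proof, and $\e>0$ is small. Let $w$ be any cell solution for $B$. Add a multiple of $t$ so that
\begin{equation}\label{norm}
\max_{\R^n}w(\delta,\cdot)=0 .
\end{equation}
This affects neither Lemma \ref{Lem-flat} nor the H\"older bound in \eqref{Q-bounds}.

\begin{lem}\label{Lem-above}{\normalfont(Bound from above)}
For small $\e$ we have $\tau(0)\leq\sqrt{4.03\,\e}$.
\end{lem}

\begin{proof}
Let $\Omega=(0,\delta)\times\{|x|_\infty<1/2+\delta\}$. The function $m$ is affine in each variable, so checking the vertices gives $m\geq1-(1+2\delta)^2>-5\delta$ on $\overline\Omega$. Put $\kappa=2+\delta$, $f=(2(m+5\delta)/\kappa)^{1/2}$, and
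$$
\bar w=\e(m+5\delta)-\frac\kappa2\big(\sqrt\e f-t\big)_+^2 .
$$
Then $\bar w$ is $C^{1,1}$ and $0\leq\bar w\leq\kappa\sqrt\e ft$.

We claim that $\bar v=\bar w-q_B$ is a supersolution in $\Omega$. Where $t>\sqrt\e f$ it equals $-\e MS^2$ up to a constant, so $D^2\bar v\leq0$. Where $t<\sqrt\e f$ we compare with $Z=\operatorname{diag}(-2,0,1,1,0,\dots,0)$, which is in $\Gamma$ by \eqref{shift}. For a vector $(\xi_0,\xi)$ put $|\xi|_*^2=\xi_1^2+\xi_2^2+\xi_3^2$. The quadratic form $Z-D^2\bar v$ at this vector is at least
$$
-2\xi_0^2+\xi_2^2+\xi_3^2+2\e MS(\xi)^2+\kappa\big(\xi_0-\sqrt\e\,\nabla f\cdot\xi\big)^2-C\e|\xi|_*^2 .
$$
Since $\kappa>2$, this is at least $\xi_2^2+\xi_3^2+2\e MS(\xi)^2-C_2\e|\xi|_*^2$, with an absolute constant $C_2$ independent of $M$. As $|\xi|_*^2\leq4(S(\xi)^2+\xi_2^2+\xi_3^2)$, the form is non-negative for $M=2C_2$ and small $\e$. The claim follows.

By Lemma \ref{Lem-comp}(a), $w-\bar w$ attains its maximum over $\overline\Omega$ on the boundary. It vanishes at $t=0$, and it is non-positive at $t=\delta$ by \eqref{norm}. At a lateral point with $t>0$ and $x_j=\pm(1/2+\delta)$, periodicity gives $w(t,x\mp e_j)=w(t,x)+\delta t$. Since $0\leq\bar w\leq C\sqrt\e\,t$, such a point is not a maximum point. Hence $w\leq\bar w$, and
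$$
\tau(0)\leq\kappa\sqrt\e f(0)=\sqrt{2(2+\delta)(1+5\delta)\e}\leq\sqrt{4.03\,\e}.\qedhere
$$
\end{proof}

\begin{lem}\label{Lem-below}{\normalfont(Bound from below)}
Let $a=\pm1/20$ and $\xi^*=(a,a,a,0,\dots,0)$. For small $\e$ we have $\tau(\xi^*)\geq\sqrt{4.08\,\e}$.
\end{lem}

\begin{proof}
Put $\beta=1-4\delta$ and consider the planar hexagon
$$
\mathcal H=\{\xi\in\R^3\times\{0\}:\ S(\xi)=3a,\ |\xi|_\infty\leq\beta/2\}.
$$
Its vertices are the permutations of $(\beta/2,-\beta/2,3a)$. The function $m_0=m-1+\beta^2$ vanishes at all six vertices. On the plane of $\mathcal H$ we have
$$
m_0(\xi)=2b-2|\xi-\xi^*|^2,\qquad b=\tfrac12(\beta^2+12a^2)=0.511008 .
$$
Each side of $\mathcal H$ has squared distance at least $\frac32(\beta/2-|a|)^2>0.3>b/2$ from $\xi^*$. So the disc $\{m_0>b\}$ lies in the relative interior of $\mathcal H$. By \eqref{def-B}, on $\mathcal H$ the difference $q_B-\e m_0$ equals a constant $c_*=O(\e)$.

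For $\xi\in\mathcal H$ define
$$
\sigma=\sqrt{2\e\min\{m_0,b\}},\qquad\rho=\sqrt{2\e(m_0-b)_+},
$$
$$
F(t,\xi)=-\tfrac12(\sigma-t)_+^2-\tfrac12(\rho-t)_+^2 .
$$
Then $\rho\leq\sigma$ and $F(0,\cdot)=-\e m_0$. The function $\sigma$ is concave, and $\rho$ is concave on the disc where it is positive.

We double the tangential variables, as is usual for viscosity solutions \cite{CIL}. For small $\eta>0$ and a constant $C_3$, minimize
$$
\Theta=v(t,x)+c_*+C_3\e^{3/5}t+\tfrac14|x-\xi|^2-F(t,\xi)-\eta(t^2+|\xi|^2)
$$
over $0\leq t\leq\delta$, $|x|_\infty\leq1/2-\delta$, and $\xi\in\mathcal H$. Let $(\hat t,\hat x,\hat\xi)$ be a minimizer. By Lemma \ref{Lem-flat}, $v(\hat t,\cdot)$ oscillates by at most $C\e^{3/5}$ on this cube. Hence $|\hat x-\hat\xi|^2\leq C\e^{3/5}$, and $\hat x$ is an interior point of the cube.

We show that $0<\hat t<\delta$ is impossible. Take the face of $\mathcal H$ (a vertex, a side, or $\mathcal H$ itself) which contains $\hat\xi$ in its relative interior, and let $E$ be the linear space parallel to it. In each of the following cases we give a quadratic polynomial $\varphi$ which touches $F$ locally from below at $(\hat t,\hat\xi)$, an integer $l$, and a subspace $\Pi\subset\R\times E$ with $\dim\Pi\geq l+1$.

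\smallskip
\noindent\textbf{Case 1.} $\hat t>\sigma(\hat\xi)$. Take $\varphi=0$, $l=0$, and $\Pi=\R\times\{0\}$.

\smallskip
\noindent\textbf{Case 2.} $\rho(\hat\xi)<\hat t\leq\sigma(\hat\xi)$. Then $\sigma(\hat\xi)>0$, so $\hat\xi$ is not a vertex and $\dim E\geq1$. Let $\bar\sigma$ be an affine function touching $\sigma$ from above at $\hat\xi$. Take
$$
\varphi=-\tfrac12(\bar\sigma-t)^2,\qquad l=0,\qquad\Pi=\{(\nabla\bar\sigma\cdot\xi,\xi):\xi\in E\}.
$$

\noindent\textbf{Case 3.} $\hat t\leq\rho(\hat\xi)$. Then $m_0(\hat\xi)>b$, so $\dim E=2$ and $\sigma$ is constant near $\hat\xi$. Let $\bar\rho$ be an affine function touching $\rho$ locally from above at $\hat\xi$. Take
$$
\varphi=-\tfrac12\big(\sigma(\hat\xi)-t\big)^2-\tfrac12(\bar\rho-t)^2,\qquad l=1,\qquad\Pi=\{(\nabla\bar\rho\cdot\xi,\xi):\xi\in E\}.
$$

Let $\mathcal N(t,\xi)$ be the second derivative of $\varphi+\eta(t^2+|\xi|^2)$ in the direction $(t,\xi)\in\R\times E$. In all three cases $\mathcal N+lt^2$ is positive definite on $\Pi$, and $\mathcal N(t,0)+lt^2\geq(2\eta-1)t^2$. Define a symmetric matrix $A$ by
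$$
X\cdot AX=\max_{\xi\in E}\big(\mathcal N(t,\xi)-\tfrac12|x-\xi|^2\big),\qquad X=(t,x).
$$
The expression is strictly concave in $\xi$, so the maximum is attained at a linear function $\xi(X)$. Substitute $\hat\xi+\xi(t-\hat t,x-\hat x)$ for $\xi$ in the inequality $\Theta\geq\min\Theta$. We obtain a quadratic polynomial with Hessian $A$ which touches $v$ locally from below at $(\hat t,\hat x)$. By Lemma \ref{Lem-comp}(b) and \eqref{shift},
$$
A'=A+l\,e_0\otimes e_0\in\Gamma_l .
$$
Choosing $\xi=0$ in the maximum shows that $A'>-I$. Choosing $\xi=x$ shows that $A'$ is positive definite on $\Pi$. Both properties persist when a small multiple of $I$ is subtracted from $A'$. This contradicts Theorem \ref{Thm-index}.

So $\hat t\in\{0,\delta\}$. At $t=0$,
$$
\Theta=q_B(\xi)-q_B(x)+\tfrac14|x-\xi|^2-\eta|\xi|^2\geq-C\e^2-C\eta .
$$
At $t=\delta$ we have $F\leq0$, and $v+c_*\geq-C\e^{3/5}$ by \eqref{norm} and Lemma \ref{Lem-flat}. Thus $\Theta\geq-C\eta$ there, if $C_3=C_3(d)$ is large. It follows that $\Theta\geq-C\e^2-C\eta$ everywhere.

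Let $\eta\to0$ and take $x=\xi=\xi^*$, where $\sigma=\rho=\sqrt{2b\e}$. For $t\leq\sqrt{2b\e}$ we get
$$
w(t,\xi^*)\geq\sqrt{8b\e}\,t-t^2-C_3\e^{3/5}t-C\e^2 .
$$
On the other hand, $w(t,\xi^*)\leq\tau(\xi^*)t+Ct^{3/2}$ by \eqref{Q-bounds}. The choice $t=\e^{5/4}$ gives $\tau(\xi^*)\geq\sqrt{8b\e}-C\e^{3/5}$. Since $8b>4.088$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-main}]
Let $d\geq4$, and fix $\e$ so small that the matrix $B$ of \eqref{def-B} satisfies $\|B\|\leq1$ and Lemmas \ref{Lem-above} and \ref{Lem-below} hold. Suppose that $K$ is convex for infinitely many $h<0$. By Propositions \ref{Prop-blowup} and \ref{Prop-periodic} there is a cell solution for $B$ with concave $\tau$, and we may normalize it by \eqref{norm}. But then
$$
\tau(0)\leq\sqrt{4.03\,\e}<\sqrt{4.08\,\e}\leq\tfrac12\big(\tau(\xi^*)+\tau(-\xi^*)\big),
$$
which is a contradiction.

A compact set which is not convex contains two points whose midpoint lies outside it. So the last assertion of the theorem follows from the Hausdorff convergence in Proposition \ref{Prop-limit}.
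\end{proof}

\subsection{Concluding remarks and open problems}
The proof uses three tangential directions and the limit $h\to-\infty$. We do not know whether either is necessary.

\medskip
\noindent\textbf{Problem 1.} Is the limit shape on $\Z^3$ convex for every background?

\medskip
Everything up to and including Lemma \ref{Lem-flat} holds for $d=3$. For a negative answer it would suffice to find one $2\times2$ matrix $B$ for which no cell solution has concave $\tau$.

\medskip
\noindent\textbf{Problem 2.} Is the limit shape on $\Z^d$ with $h=0$ non-convex for all large $d$?

\medskip
In that case $k=2d-1$ is large as well. However, the error $|s-k|\leq2d$ is then comparable to $k$, and the blow-up of Section \ref{sec-layer} does not apply.

\end{document}
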